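\documentclass{amsart}
\usepackage{amssymb}
\def \cA{{\mathcal A}}
\def \cB{{\mathcal B}}
\def \cC{{\mathcal C}}
\def \cH{{\mathcal H}}
\def \cO{{\mathcal O}}
\def \bZ{{\mathbb Z}}
\def \ra{\rightarrow}
\def \d{\delta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Arithmetic Chern connections]{Arithmetic Chern connections on $GL_n$:\\ a fixed point proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Dupuy attached to every invertible symmetric or antisymmetric matrix a canonical lift of Frobenius on the $p$-adic completion of $GL_n$, the arithmetic Chern connection. We give a short proof of their theorem. The two equations that define the connection are equivalent to their sum, and the sum is the fixed point equation of a contraction. This gives existence and uniqueness in one step, with no matrix square roots. The hermitian case follows from uniqueness, and its failure to descend to $GL_r$ follows from a comparison of degrees. We also recover the compatibilities with the split classical groups, and show that the exception stated for the short roots of $SO_{2r+1}$ does not occur.
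\end{abstract}
\maketitle

\section{Main concepts and results}

\subsection{Introduction}
In the arithmetic differential calculus of \cite{char}, Fermat quotients take the place of derivations, and lifts of Frobenius take the place of connections. The main theorem of Buium and Dupuy \cite[Theorem 1.1]{BD} provides an analogue of the Chern connection in this setting. It underlies later work on curvature; cf.\ \cite{curv, found}. The purpose of this note is to give a simpler proof of all three assertions of that theorem. The proof occupies Sections 2 and 3, and uses no result of \cite{BD}. Its only tool is the contraction principle.

\subsection{Lifts of Frobenius}
Let $p$ be an odd prime, let $R$ be the ring of Witt vectors of an algebraic closure of ${\mathbb F}_p$, and let $\phi$ be its Frobenius automorphism. A hat denotes $p$-adic completion, and ``complete" means $p$-adically complete and separated. For a matrix $a=(a_{ij})$ we write $a^t$ for the transpose and put $a^{(p)}=(a_{ij}^p)$; ring homomorphisms act on matrices entrywise.

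Let $G$ be an affine scheme of finite type over $R$. A {\it lift of Frobenius} $\phi_G$ on $\widehat{G}$ is a ring endomorphism of $\cO(\widehat{G})$ that extends $\phi$ and reduces mod $p$ to the $p$-th power map. The same letter denotes the corresponding endomorphism of $\widehat{G}$. A closed subscheme is {\it $\phi_G$-horizontal} if its ideal is stable under $\phi_G$; it then inherits a lift of Frobenius. Given an $R$-morphism $f:G\ra G'$, we call $\phi_G$ {\it $f$-horizontal} with respect to $\phi_{G'}$ if $f\circ \phi_G=\phi_{G'}\circ f$.

For $GL_n=Spec\ R[x,\det(x)^{-1}]$, lifts of Frobenius correspond bijectively to matrices $\Phi=\phi_{GL_n}(x)$ over $\cO(\widehat{GL_n})$ with $\Phi\equiv x^{(p)}$ mod $p$. The lift with $\Phi=x^{(p)}$ is denoted by $\phi_{GL_n,0}$. If $\cA$ is a complete $R$-algebra and $g\in GL_n(\cA)$, then $\Phi(g)$ denotes the image of $\Phi$ under the $R$-algebra map $x\mapsto g$.

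\subsection{Outer involutions}
Fix $q\in GL_n(R)$ with $q^t=\pm q$. It defines the involution $x^{\tau}=q^{-1}(x^t)^{-1}q$ and the maps
$$\cH_q(x)=x^tqx,\qquad \cB_q(x,y)=x^tqy.$$
A lift $\phi_G$ on $\widehat{G}=\widehat{GL_n}$ is {\it $\cB_q$-symmetric} with respect to $\phi_{G,0}$ if
$$\cB_q\circ(\phi_{G,0}\times \phi_G)=\cB_q\circ(\phi_G\times \phi_{G,0})$$
as maps $\widehat{G}\ra \widehat{G}\times\widehat{G}\ra \widehat{G}$.

\subsection{Hermitian matrices}
For $n=2r$ put $q_0=\left(\begin{smallmatrix}0&1_r\\-1_r&0\end{smallmatrix}\right)$. The matrices commuting with $q_0$ are those of the form
$$z=\begin{pmatrix}a&b\\-b&a\end{pmatrix}.$$
They form an algebra that is stable under transposition and, as $p$ is odd, under $z\mapsto z^{(p)}$. Let $GL_r^c\subset GL_{2r}$ be its group of units, and let $\phi_{GL_r^c,0}$ be the lift induced by $\phi_{GL_{2r},0}$. We call $q$ {\it hermitian} if $q^t=q\in GL_r^c(R)$. In that case $\cH_q$ and $\cB_q$ restrict to $GL_r^c$, so the definitions above apply to $G=GL_r^c$. Finally, fix $i\in R$ with $i^2=-1$, and let $c:GL_r^c\ra GL_r$ be the homomorphism $c(z)=a+ib$.

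\subsection{Main result on outer involutions}
The following theorem is proved in Propositions \ref{chern}, \ref{herm} and \ref{nodescent}.

\begin{theorem}\label{main}
Let $q\in GL_n(R)$ satisfy $q^t=\pm q$.

1) (The Chern connection) Exactly one lift of Frobenius $\phi_{GL_n}$ on $\widehat{GL_n}$ is both $\cH_q$-horizontal and $\cB_q$-symmetric with respect to $\phi_{GL_n,0}$.

2) (Restriction to $GL_r^c$) If $n=2r$ and $q$ is hermitian, then $GL_r^c$ is $\phi_{GL_n}$-horizontal. The induced lift $\phi_{GL_r^c}$ is the only lift on $\widehat{GL_r^c}$ that is $\cH_q$-horizontal and $\cB_q$-symmetric with respect to $\phi_{GL_r^c,0}$.

3) (No descent to $GL_r$) In the situation of 2), $\phi_{GL_r^c}$ is not $c$-horizontal with respect to any lift of Frobenius on $\widehat{GL_r}$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{BD}, except that assertion 3 is stated there only for $q=1$.
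\end{remark}

\subsection{Split classical groups}\label{splitdef}
The same method gives the companion result \cite[Theorem 1.5]{BD}, with one correction. Let $S$ be one of the groups $GL_n$, $SL_n$ (with $p\nmid n$), $Sp_n$, $SO_n$. Its {\it canonical involution} $\tau$ is defined as follows. For $GL_n$ it is the identity. For $Sp_{2r}$, $SO_{2r}$, $SO_{2r+1}$ it is the outer involution attached, respectively, to
\begin{equation}\label{split}
q=\begin{pmatrix}0&1_r\\-1_r&0\end{pmatrix},\quad
\begin{pmatrix}0&1_r\\1_r&0\end{pmatrix},\quad
\begin{pmatrix}1&0&0\\0&0&1_r\\0&1_r&0\end{pmatrix}.
\end{equation}
For $SL_n$ it is $(x,y)\mapsto (y^{-1}x,y^{-1})$ on the \'etale cover
$$GL_n'=\{(x,y)\in GL_n\times {\mathbb G}_m;\ y^n=\det(x)^2\}.$$
In this last case, conditions on lifts of Frobenius refer to their unique extensions to $\widehat{GL_n'}$. In all cases put $\cH(g)=(g^{\tau})^{-1}g$ and $\cB(g,h)=(g^{\tau})^{-1}h$, and define $\cB$-symmetry as above.

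Let $N\subset GL_n$ be the normalizer of the diagonal torus and put $N_S=N\cap S$. A lift is {\it right compatible} with a subgroup $H$ if $H$ is horizontal and the multiplication $\widehat{GL_n}\times \widehat{H}\ra \widehat{GL_n}$ commutes with the lifts. {\it Left compatibility} is defined with $H$ on the left. A lift is {\it compatible with a root} $\chi$ of $S$ if the root subgroup $U_{\chi}\simeq{\mathbb G}_a$ is horizontal and the induced lift is $z\mapsto z^p$ in the standard parameter $z$. We prove the following in Propositions \ref{canonical}, \ref{normalizer} and \ref{roots}.

\begin{theorem}\label{second}
Let $S$, $\cH$, $\cB$ be as above.

1) (Involutions) Exactly one lift of Frobenius $\phi_{GL_n}$ is both $\cH$-horizontal and $\cB$-symmetric with respect to $\phi_{GL_n,0}$.

2) (Normalizers) This lift is right compatible with $N$ and left compatible with $N_S$.

3) (Roots) This lift is compatible with every root of $S$.
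\end{theorem}

\begin{remark}
In \cite[Theorem 1.5]{BD} compatibility is asserted to fail for the short roots of $SO_{2r+1}$. That part of the statement is incorrect. In Remark \ref{check} we confirm assertion 3 a second time, using the explicit formula of \cite{BD}.
\end{remark}

\subsection{Comparison with earlier proofs}
In \cite{BD} the lift is defined by the formula
\begin{equation}\label{root}
\Phi=x^{(p)}(A^{-1}B)^{1/2},\qquad A=(x^{(p)})^t\phi(q)x^{(p)},\quad B=(x^tqx)^{(p)},
\end{equation}
which is a $p$-adic form of the generalized polar decomposition (cf.\ \cite{HMT}). Its two properties are verified by manipulating the binomial series. Uniqueness is a separate argument, combining an identity for lifts of Frobenius with a lemma on roots of matrices. Assertion 3 is proved by computing the lift for $r=1$, showing that it violates the Cauchy--Riemann equations, and reducing the general case to $r=1$. The later treatments known to us also construct the connection by a formula of type \eqref{root}; cf.\ \cite{found} and \cite[Theorem 3.38]{BM}.

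Our starting point is the classical linear problem recalled in \cite[Section 1]{BD}. For a derivation $\d$, the Chern connection is the solution $\alpha$ of
$$\d q+\alpha^tq+q\alpha=0,\qquad q\alpha-\alpha^tq=0,$$
and adding the equations gives $2q\alpha=-\d q$. We observe that the same addition works for the nonlinear arithmetic equations, where it leaves only a quadratic term divisible by $p^2$. Successive approximation is itself standard in this subject: it is used for the isospectral flows of \cite{BD} and for the Levi-Civita connection of \cite{LC}. Testing assertion 3 on matrices with scalar blocks is suggested by the reduction to $r=1$ in \cite{BD}. Our treatment of $SL_n$ in Section 4 is close to the original one.

\subsection{Organization of the paper}
In Section 2 we solve a pair of matrix equations. Section 3 deduces Theorem \ref{main}. Section 4, which is not needed for Theorem \ref{main}, proves Theorem \ref{second}. The results of \cite{BD} on inner automorphisms are independent of these theorems and are not considered here.

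\section{A matrix equation}

\begin{lemma}\label{key}
Let $\cA$ be a complete commutative ring, let $\epsilon=\pm1$, and let $X,Q,B\in GL_n(\cA)$ satisfy
$$Q^t=\epsilon Q,\qquad B^t=\epsilon B,\qquad X^tQX\equiv B \mod p.$$
Then there is exactly one matrix $F\equiv X$ mod $p$ over $\cA$ such that
$$F^tQF=B,\qquad X^tQF=F^tQX.$$
\end{lemma}

{\it Proof}.
Put $D_1=F^tQF-B$ and $D_2=X^tQF-F^tQX$. Then $D_1^t=\epsilon D_1$ and $D_2^t=-\epsilon D_2$. Since $2$ is invertible, $D_1=D_2=0$ if and only if $D_1+D_2=0$. Writing $F=X+Y$ we find
$$D_1+D_2=X^tQX-B+2X^tQY+Y^tQY.$$
So the two equations together are equivalent to
\begin{equation}\label{fixed}
Y=(2X^tQ)^{-1}\,(B-X^tQX-Y^tQY).
\end{equation}
The right hand side maps the complete space $pM_n(\cA)$ into itself. It is a contraction: if $Y,Z\in pM_n(\cA)$ are congruent mod $p^{\nu}$, then
$$Y^tQY-Z^tQZ=(Y-Z)^tQY+Z^tQ(Y-Z)\equiv 0\mod p^{\nu+1}.$$
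Hence it has exactly one fixed point in $pM_n(\cA)$.
\qed

\section{Outer involutions}

Let $q^t=\pm q$ and put $Q=\phi(q)$. For a complete $R$-algebra $\cA$ and $g\in GL_n(\cA)$, consider the following system in the unknown matrix $F$:
\begin{equation}\label{system}
F\equiv g^{(p)}\ \text{mod}\ p,\qquad F^tQF=(g^tqg)^{(p)},\qquad (g^{(p)})^tQF=F^tQg^{(p)}.
\end{equation}
Modulo $p$, the operation $a\mapsto a^{(p)}$ is a ring homomorphism and $Q\equiv q^{(p)}$. As $p$ is odd, this operation also commutes with change of sign. So Lemma \ref{key} applies to $X=g^{(p)}$ and $B=(g^tqg)^{(p)}$, and {\it the system \eqref{system} has exactly one solution}.

\begin{proposition}\label{chern}
Assertion 1 of Theorem \ref{main} holds. Moreover, if $\Phi=\phi_{GL_n}(x)$, then $\Phi(g)$ is the solution of \eqref{system} for every $\cA$ and $g$.
\end{proposition}

{\it Proof}.
Take $\cA=\cO(\widehat{GL_n})$ and $g=x$. The congruence in \eqref{system} says that $F$ is the matrix of a lift of Frobenius. Pulling back the coordinates along the maps in the definitions, we see that the first equation expresses $\cH_q$-horizontality and the second expresses $\cB_q$-symmetry. This proves assertion 1. The last statement follows by specializing $x$ to $g$.
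\qed

\begin{proposition}\label{herm}
Assertion 2 of Theorem \ref{main} holds.
\end{proposition}

{\it Proof}.
Let $z$ be the tautological point of $GL_r^c$ over $\cA=\cO(\widehat{GL_r^c})$. Conjugation by $q_0$ commutes with transposition, because $q_0^t=q_0^{-1}$, and it fixes $z^{(p)}$, $Q$ and $(z^tqz)^{(p)}$. Hence it fixes the unique solution $\Phi(z)$ of \eqref{system} for $g=z$. Thus the entries of $\phi_{GL_n}(xq_0-q_0x)=\Phi q_0-q_0\Phi$ vanish on $\widehat{GL_r^c}$. The entries of $xq_0-q_0x$ generate the ideal of $GL_r^c$, so $GL_r^c$ is horizontal.

A lift on $\widehat{GL_r^c}$ is determined by the image $F$ of $z$. It is $\cH_q$-horizontal and $\cB_q$-symmetric exactly when $F$ solves \eqref{system} for $g=z$, that is, exactly when $F=\Phi(z)$.
\qed

\begin{proposition}\label{nodescent}
Assertion 3 of Theorem \ref{main} holds.
\end{proposition}

{\it Proof}.
Let $\cC$ be the centralizer of $q_0$ in $M_{2r}(R)$, and let $c':\cC\ra M_r(R)$ be the $R$-algebra map $\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right)\mapsto a+i^pb$. Suppose that $\phi_{GL_r^c}$ is $c$-horizontal with respect to a lift with matrix $\Psi$. Since $\phi(i)=i^p$, this gives
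$$c'(\Phi(z))=\Psi(c(z)),\qquad z\in GL_r^c(R).$$
For $s\in pR$ take $z=(1-s)+(s/i)q_0$. Then $c(z)=1$ and $z^tz=1-2s$. Both $z$ and $X=z^{(p)}=(1-s)^p+(s/i)^pq_0$ are central in $\cC$, which contains $q$, $Q$ and $F=\Phi(z)$. Therefore \eqref{system} yields
$$X^tQF^2=F^tQXF=X\,F^tQF=(1-2s)^pXq^{(p)}.$$
Applying $c'$ we get
$$\big((1-s)^p-s^p\big)\,c'(Q)\Psi(1)^2=(1-2s)^p\big((1-s)^p+s^p\big)\,c'(q^{(p)}).$$
Setting $s=0$ shows that $c'(Q)\Psi(1)^2$ equals the invertible matrix $c'(q^{(p)})$. Hence
$$(1-s)^p-s^p=(1-2s)^p\big((1-s)^p+s^p\big)$$
for all $s$ in the infinite set $pR$. This is impossible, since the two sides are polynomials of degrees $p$ and $2p-1$.
\qed

\medskip

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{formula}
Formula \eqref{root} is a consequence. With $\Lambda=(x^{(p)})^{-1}\Phi$, the system \eqref{system} reads $\Lambda\equiv 1$, $\Lambda^tA\Lambda=B$, $A\Lambda=\Lambda^tA$, and so $\Lambda^2=A^{-1}B$. Also, \eqref{fixed} at $g=1$ gives
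$$\frac{\Phi(1)-1}{p}\equiv -\frac12\,(q^{(p)})^{-1}\d q \mod p,\qquad \d q:=\frac{\phi(q)-q^{(p)}}{p},$$
which is the congruence for the Christoffel symbol found in \cite{BD}.
\end{remark}

\section{Split classical groups}

We keep the notation of Section \ref{splitdef}. Recall that, by Hensel's lemma, the $m$-th power map is a bijection of $1+p\cA$ whenever $\cA$ is complete and $p\nmid m$.

\begin{proposition}\label{canonical}
Assertion 1 of Theorem \ref{second} holds, and the matrix $\Phi$ of the lift is as follows.

i) For $S=Sp_n, SO_n$ it is the matrix of Proposition \ref{chern}.

ii) For $S=GL_n$ it is $x^{(p)}$.

iii) For $S=SL_n$ it is $\lambda x^{(p)}$, where $\lambda\equiv 1$ mod $p$ is determined by the equation $\lambda^n\det(x^{(p)})=\det(x)^p$.
\end{proposition}

{\it Proof}.
i) The matrices \eqref{split} are signed permutation matrices, so $\phi(q)=q$ and $(qa)^{(p)}=qa^{(p)}$ for every matrix $a$. The conditions for $\cH=q^{-1}\cH_q$ and $\cB=q^{-1}\cB_q$ are therefore the same as those for $\cH_q$ and $\cB_q$.

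In the other two cases write an arbitrary lift as $\Phi=x^{(p)}\Lambda$, with $\Lambda\equiv 1$ mod $p$.

ii) Here $\cH=1$, so horizontality is automatic. Symmetry says $(\Lambda-1)(\Lambda+1)=0$. Since $\Lambda+1$ is invertible, this means $\Lambda=1$.

iii) The extensions of $\phi_{GL_n,0}$ and $\phi_{GL_n}$ send $y$ to the elements $y_0,y_1\equiv y^p$ with $y_0^n=\det(x^{(p)})^2$ and $y_1^n=\det(\Phi)^2$. We have
$$\cH(x,y)=(y\cdot 1_n,y^2),\qquad \cB((x,y),(x',y'))=(yx^{-1}x',yy').$$
Horizontality says $(y_1\cdot 1_n,y_1^2)=(y^p\cdot 1_n,y^{2p})$, which is equivalent to $\det(\Phi)=\det(x)^p$. Symmetry says $\Lambda^2=y_1/y_0$. If it holds, let $\lambda\equiv 1$ be the square root of $y_1/y_0$; then $(\Lambda-\lambda)(\Lambda+\lambda)=0$, so $\Lambda=\lambda$ is scalar. Conversely, if $\Lambda=\lambda$ is scalar, then $y_1^n=(\lambda^2y_0)^n$, so $y_1=\lambda^2y_0$ and symmetry holds. The two conditions together are thus equivalent to the description in iii).
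\qed

\begin{proposition}\label{normalizer}
Let $\cA$ be a complete $R$-algebra, and let $g\in GL_n(\cA)$, $u\in N(\cA)$, $v\in N_S(\cA)$. Then $\Phi(1)=1$, $u^{(p)}\in N(\cA)$, $v^{(p)}\in N_S(\cA)$, and
\begin{equation}\label{equiv}
\Phi(vgu)=v^{(p)}\Phi(g)u^{(p)}.
\end{equation}
Consequently assertion 2 of Theorem \ref{second} holds.
\end{proposition}

{\it Proof}.
Locally on $Spec\ \cA$, a point $u$ of $N$ is a monomial matrix. So $u^{(p)}\in N(\cA)$, $\det(u^{(p)})=\det(u)^p$, and for every matrix $a$ we have $(au)^{(p)}=a^{(p)}u^{(p)}$ and $(ua)^{(p)}=u^{(p)}a^{(p)}$. For $S=GL_n,SL_n$ these identities and Proposition \ref{canonical} give all the stated formulas; note that $\lambda(vgu)=\lambda(g)$.

For $S=Sp_n,SO_n$ they give $(v^{(p)})^tqv^{(p)}=(v^tqv)^{(p)}=q$ and $\det(v^{(p)})=1$, so $v^{(p)}\in N_S(\cA)$. They also give
$$(vgu)^{(p)}=v^{(p)}g^{(p)}u^{(p)},\qquad ((vgu)^tq(vgu))^{(p)}=(u^{(p)})^t(g^tqg)^{(p)}u^{(p)}.$$
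Hence the right hand side of \eqref{equiv} solves \eqref{system} for $vgu$, and \eqref{equiv} follows by uniqueness. Likewise $F=1$ solves \eqref{system} for $g=1$.

Taking $g=v=1$ in \eqref{equiv} shows that $\Phi(u)=u^{(p)}$ on $N$. Since $N$ and $N_S$ are defined over $\bZ_p$ and stable under $u\mapsto u^{(p)}$, they are horizontal. Now \eqref{equiv} reads $\Phi(vgu)=\Phi(v)\Phi(g)\Phi(u)$, which gives both compatibilities.
\qed

\medskip

The standard parametrization of a root subgroup of $S$ is
$$u(z)=1+zE+\tfrac12z^2E^2,$$
where $E$ is the usual root vector, a matrix with entries $0,\pm1$ and zero diagonal. For $S=Sp_n,SO_n$ we have $E^tq=-qE$ and $u(z)^tqu(z)=q$. One has $E^2=0$ except for the short roots of $SO_{2r+1}$. For these, number the coordinates $0,\dots,2r$, write $e_{kl}$ for the matrix units, and let $j'$ be the index paired with $j\neq 0$ by $q$. Then $E=\pm(e_{0j}-e_{j'0})$ and $E^2=-e_{j'j}$. So in all cases $E^3=0$, and the matrices $1,E,E^2$ have entries $0,\pm 1$ and disjoint supports.

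\begin{proposition}\label{roots}
For every root we have $\Phi(u(z))=u(z^p)$ over $\widehat{R[z]}$. Hence assertion 3 of Theorem \ref{second} holds.
\end{proposition}

{\it Proof}.
Put $X=u(z)^{(p)}$ and $U=u(z^p)$. By the description above,
$$X=1+z^pE+2^{-p}z^{2p}E^2=U(1+\kappa E^2),\qquad \kappa=(2^{-p}-2^{-1})z^{2p}\equiv 0\mod p.$$
For $S=GL_n,SL_n$ we have $X=U$ and $\det(X)=\det(u(z))=1$, so $\Phi(u(z))=U$. For $S=Sp_n,SO_n$ we have $U^tqU=q=(u(z)^tqu(z))^{(p)}$. Since $(E^2)^tq=qE^2$, we also have
$$X^tqU=(1+\kappa E^2)^tq=q(1+\kappa E^2)=U^tqX.$$
So $U$ solves \eqref{system} for $g=u(z)$, and $\Phi(u(z))=U$ by uniqueness. As $u$ has coefficients in $\bZ_p$, this says that the embedding $u$ carries the lift $z\mapsto z^p$ to $\phi_{GL_n}$.
\qed

\begin{remark}\label{check}
The same answer comes from \eqref{root}. At $x=u(z)$ one has $B=q$ and $A=X^tqX=q(1+\kappa E^2)^2$, so $X(A^{-1}B)^{1/2}=X(1+\kappa E^2)^{-1}=u(z^p)$. Thus the short root subgroups of $SO_{2r+1}$ are horizontal for the Chern connection, although, as noted in \cite{BD}, they are not horizontal for $\phi_{GL_n,0}$.
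\end{remark}

\end{document}
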